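# Filling the holes: a short proof of the active phase for activated random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman, Richey and Rolla proved that, for every finite sleep rate λ, activated random walk on ℤ stays active at some density below 1. We give a proof of about one page, using only the Abelian property and the standard odometer criterion. A maximum principle shows that an interval is exponentially unlikely to end up completely full. Any other outcome can be turned into the full one at a constant cost per empty site. As by-products, the argument extends to ℤᵈ, and we show that the critical density on ℤ is 1 − e^{−(2+o(1))λ} as λ → ∞.

## 1. Introduction

In activated random walk (ARW), active particles perform independent continuous-time simple symmetric random walks at rate 1. A particle alone on its site falls asleep at rate $\lambda\in(0,\infty)$. It then stays put until another particle visits the site and wakes it. The system *stays active* if every site is visited by active particles infinitely often. Set

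$$
p=\frac{\lambda}{1+\lambda},\qquad \delta=e^{-2\lambda},\qquad \varepsilon_*=\frac{\delta}{2\log\big(2/(p\delta)\big)}>0 .
$$

**Theorem 1.** *Let $0<\lambda<\infty$. Start ARW on $\mathbb Z$ from any stationary ergodic configuration of active particles with finite density $\zeta>1-\varepsilon_*$. Then the system almost surely stays active.*

This is the main theorem of Hoffman, Richey and Rolla [HRR], with an explicit constant. In terms of the critical density $\zeta_c$ of [RS, RSZ], it says that $\zeta_c\le 1-\varepsilon_*<1$.

**Previous proofs.** Basu, Ganguly and Hoffman [BGH] proved $\zeta_c<1$ on $\mathbb Z$ for small $\lambda$. Hoffman, Johnson and Junge [HJJ] later derived this case quickly from their theory of layer percolation. For arbitrary $\lambda$ we know of three arguments.

- The original proof [HRR] divides the line into blocks and transit regions and runs a "carpet-hole" procedure with several classes of particles. It then combines mass-balance equations between blocks with a delicate single-block estimate.
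- De Lima, Rolla and Terra [LRT] give a relatively short proof of slow stabilization on the ring. They use a toppling procedure that gradually builds a suitable environment.
- Asselah, Forien and Gaudillière [AFG] prove $\zeta_c<1$ in every dimension, completing work in [ST, T, FG, H]. Following [FG], they fix the set on which the particles settle. In dimension 2, and in the adaptation they sketch for dimension 1, the gaps in this set are handled by a multiscale induction.

**What is new.** The hard part of these proofs is to carry activity across sites that lack a particle. Lemma 2 below removes the problem: it compares every outcome with the completely full one. No blocks, particle classes, mass-balance equations or multiscale analysis are needed, nor is the universality theorem of [RSZ]. To our knowledge this reduction is new, as is the closed-form bound in Lemma 1.

Several ingredients are borrowed as ideas, although all are proved here. The excursion step in Lemma 1 is the mechanism that drives the hole in [HRR], and it also appears in [FG, AFG]. Reducing to one particle per site and summing over final configurations are done in [FG]; see also [LL]. Lemma 2 is related in spirit to the weak stabilization of [ST]. The final passage from outflow to activity is standard.

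Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives two further results, which that proof does not use.

## 2. The site-wise representation

A configuration $\eta$ assigns to each site either a number $0,1,2,\dots$ of active particles or the symbol $\mathfrak s$, meaning one sleeping particle. Adding a particle wakes a sleeper, so $\mathfrak s+1=2$. We write $\mathbf 1_B$ for the configuration with one active particle on each site of $B$.

Each site carries a stack of instructions. They are i.i.d. and independent of the initial configuration. Each says "sleep" with probability $p$, and otherwise "jump" to a uniformly chosen neighbour. To *topple* a site is to execute its next instruction, and this is *legal* if the site holds an active particle. A sleep instruction has no effect at a site holding two or more particles.

To *stabilize* $\eta$ in a finite set $V$, we legally topple sites of $V$ until no active particle remains there, discarding particles that leave $V$. We use two foundational facts, from [RS] and [R, Section 2].

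**(A) Abelian property.** Almost surely stabilization terminates. The final configuration and the number $m_{V,\eta}(x)$ of topplings at each site $x$ do not depend on the order of topplings.

**(B) Odometer criterion.** Let the initial configuration $\eta_0$ be stationary and ergodic with finite density, and let $m(x)=\sup_V m_{V,\eta_0}(x)$. If $\mathbb P(m(0)=\infty)>0$, then ARW almost surely stays active.

We always choose topplings using only the instructions already read. The unread instructions therefore remain i.i.d. and independent of the past.

## 3. Proof of Theorem 1

Let $V=\{1,\dots,n\}$. Let $Z(\eta)\subseteq V$ be the random set of sites left empty when $\eta$ is stabilized in $V$.

**Lemma 1 (a full interval is unlikely).** *If $\eta$ has no sleeping particles, then $\mathbb P(Z(\eta)=\emptyset)\le(1-\delta)^n$.*

*Proof.* First topple sites holding two or more particles until there are none. No particle falls asleep during this stage. If some site is now empty, then fewer than $n$ particles remain, so $Z(\eta)\neq\emptyset$. It therefore suffices to treat $\eta=\mathbf 1_V$.

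For $0\le k\le n$, let $\sigma_k$ have one particle on each site of $V$, active on $1,\dots,k$ and asleep on $k+1,\dots,n$. Put $f(k)=\mathbb P(Z(\sigma_k)=\emptyset)$, and put $f(k)=0$ for $k>n$. We must bound $f(n)$.

Starting from $\sigma_k$ with $k\geq1$, topple site $k$. With probability $p$ its particle falls asleep, giving $\sigma_{k-1}$. Otherwise the particle jumps, and we keep moving it until it returns to $k$ or leaves $V$. It cannot fall asleep on the way, because every other site is occupied, so it follows a simple random walk excursion. If it leaves $V$, some site must end up empty. If it returns, and $k+J$ is the rightmost point it visited, the configuration is now $\sigma_{k+J}$. Hence

$$
(1+\lambda)f(k)\le\lambda f(k-1)+\mathbb E f(k+J),\qquad 1\le k\le n, \tag{1}
$$

where $J\ge0$ is the maximum of a simple random walk excursion from $0$ on $\mathbb Z$. By gambler's ruin, $\mathbb P(J\ge j)=1/(2j)$ for $j\ge1$.

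Let $r=1-\delta$. Since $\sum_{j\ge1}r^j/j=-\log\delta=2\lambda$,

$$
1-\mathbb E r^J=\sum_{j\ge1}\frac{r^{j-1}-r^j}{2j}=\lambda\Big(\frac1r-1\Big). \tag{2}
$$

This says that $k\mapsto r^k$ satisfies (1) with equality. So $g(k)=f(k)-r^k$ also satisfies (1), with $g(0)=0$ and $g(k)<0$ for $k>n$.

Suppose $g$ has a positive maximum, and let $k$ be the smallest point attaining it. Then $1\le k\le n$, $g(k-1)<g(k)$ and $\mathbb E g(k+J)\le g(k)$, contradicting (1) for $g$. Thus $g\le 0$, and $f(n)\le r^n$. ∎

**Lemma 2 (filling the holes).** *For every configuration $\eta$ and every $B\subseteq V$,*

$$
p^{|B|}\,\mathbb P\big(Z(\eta)=B\big)\le\mathbb P\big(Z(\eta+\mathbf 1_B)=\emptyset\big).
$$

*Proof.* Stabilize $\eta$, and perform the same topplings, with the same stacks, on $\eta+\mathbf 1_B$. After each toppling, the second configuration equals the first plus $\mathbf 1_B$. This is clear for jumps, and for sleep instructions it holds because $\mathfrak s+1=1+1$. In particular, all these topplings are legal for the second system.

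On the event $Z(\eta)=B$, the second system now has a sleeping particle on each site of $V\setminus B$ and a single active particle on each site of $B$. With conditional probability $p^{|B|}$, the next instruction at every site of $B$ is "sleep". Executing these instructions stabilizes the second system with no empty site. ∎

*Proof of Theorem 1.* Let $\eta$ have no sleeping particles. The two lemmas give $p^{|B|}\,\mathbb P(Z(\eta)=B)\le(1-\delta)^n$. Multiply by $(\delta/2)^{|B|}$ and sum over $B\subseteq V$ to get

$$
\mathbb E\big[(p\delta/2)^{|Z(\eta)|}\big]\le(1+\delta/2)^n(1-\delta)^n\le e^{-\delta n/2}. \tag{3}
$$

Choose $0<\varepsilon<\varepsilon_*$ and $\gamma>0$ with $\zeta>1-\varepsilon+2\gamma$. Apply (3) conditionally on the initial configuration $\eta_0$. By Markov's inequality and the definition of $\varepsilon_*$,

$$
\mathbb P\big(|Z(\eta_0)|\le\varepsilon n\big)\le(p\delta/2)^{-\varepsilon n}e^{-\delta n/2}\longrightarrow0\qquad(n\to\infty).
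$$

So, with probability tending to 1, at most $(1-\varepsilon)n$ particles remain in $V$. By the ergodic theorem, with probability tending to 1, at least $(1-\varepsilon+2\gamma)n$ particles start in $V$.

When both events occur, at least $2\gamma n$ particles leave $V$, each through a toppling at $1$ or at $n$. Then $m(1)\ge\gamma n$ or $m(n)\ge\gamma n$. By stationarity,

$$
2\,\mathbb P\big(m(0)\ge\gamma n\big)\ge1-o(1).
$$

Hence $\mathbb P(m(0)=\infty)\ge\frac12$, and (B) completes the proof. ∎

## 4. Two complements

### 4.1 All dimensions

The same argument reproves the theorem of [AFG] that $\zeta_c<1$ on every $\mathbb Z^d$. Here we replace (B) by the criterion of Rolla and Tournier [RT, Proposition 3]:

> Let the initial configuration be i.i.d. and active, and let $M_n$ be the number of particles leaving $V=\{-n,\dots,n\}^d$ during its stabilization. If $\limsup_n\mathbb EM_n/|V|>0$, then ARW almost surely stays active.

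By [RSZ], the critical density is the same for all ergodic active initial laws.

**Theorem 2.** *On $\mathbb Z^d$ we have $\zeta_c\le1-\varepsilon_*$, where $\varepsilon_*$ is now defined using $\delta=e^{-2d\lambda}$.*

*Proof.* Let $V=\{-n,\dots,n\}^d$ and $r=1-\delta$. We first prove Lemma 1 with the bound $r^{|V|}$. As before, we may take $\eta=\mathbf 1_V$.

Fix a self-avoiding nearest-neighbour path $v_1,v_2,\dots$ that snakes through all of $V$ and then leaves along a ray. For $A\subseteq V$, consider the configuration with one particle on each site of $V$, active exactly on $A$. Let $f(A)$ be the probability that its stabilization leaves no empty site.

For $A\ne\emptyset$, let $v_k$ be the last vertex of $A$ along the path. Topple $v_k$ and follow the excursion as in Lemma 1. Let $R$ be the range of a random walk excursion from $v_k$, and let $G$ be the event that it returns without leaving $V$. Then

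$$
(1+\lambda)f(A)=\lambda f(A\setminus\{v_k\})+\mathbb E[f(A\cup R);G]. \tag{4}
$$

For $j\geq 1$, let $E_j$ be the event that the walk hits $\{v_{k+j}\}\cup V^c$ before returning to $v_k$. Its probability is $1/(2d)$ times the effective conductance between $v_k$ and that set. A path of length at most $j$ joins them, so Rayleigh monotonicity gives $\mathbb P(E_j)\ge1/(2dj)$; see [LP, Chapter 2].

Put $J=\sum_{j\ge1}\mathbf 1_{E_j}\le\infty$. Since $r^{j-1}-r^j$ decreases in $j$, the computation in (2) gives

$$
1-\mathbb Er^J=\mathbb E\sum_{j=1}^{J}(r^{j-1}-r^j)\ge\sum_{j\ge1}(r^{j-1}-r^j)\,\mathbb P(E_j)\ge\lambda\Big(\frac1r-1\Big).
$$

On $G$ we have $|A\cup R|\ge|A|+J$. Therefore $g(A)=f(A)-r^{|A|}$ satisfies (4) with "$\le$" in place of "$=$". Also $g(\emptyset)=0$. If $g$ had a positive maximum, a maximizer of least cardinality would violate this inequality. So $f(V)\le r^{|V|}$.

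Lemma 2 uses no geometry, so (3) holds with $|V|$ in place of $n$. Jensen's inequality then gives $\mathbb E|Z(\eta_0)|\ge\varepsilon_*|V|$. At density $\zeta$ we obtain $\mathbb EM_n\ge(\zeta-1+\varepsilon_*)|V|$, so the criterion applies whenever $\zeta>1-\varepsilon_*$. ∎

### 4.2 The exponent in Theorem 1 is sharp

On $\mathbb Z$, the proof in [HRR] gives $1-\zeta_c\ge e^{-C\lambda}$ for large $\lambda$, with a large constant $C$. In the other direction, Kaufman and Meisel [KM] proved that $1-\zeta_c$ decays faster than every power of $\lambda$. The recursion behind Lemma 1 identifies the exponential rate.

**Theorem 3.** *On $\mathbb Z$, for all $\lambda>0$,*

$$
\frac{e^{-2\lambda}}{4\lambda+2\log(2+2/\lambda)}\le1-\zeta_c\le e^{-2\lambda+4\sqrt\lambda}.
$$

*Proof.* The lower bound is Theorem 1. The upper bound is trivial for $\lambda\le4$, so assume $\lambda>4$.

Use the notation of Section 3, and let $H=|Z(\mathbf 1_V)|$ and $S_n=n-H$. Forien [F, Proposition 1, Theorem 2 and Lemma 2] shows that $S_{n+n'+1}$ stochastically dominates the sum of independent copies of $S_n$ and $S_{n'}$. He also shows that $S_n/n\to\zeta_c$ in probability, a result first proved in [HJJ]. Hence $\zeta_c\ge\mathbb ES_n/(n+1)$, that is,

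$$
1-\zeta_c\le\frac{1+\mathbb EH}{n+1}. \tag{5}
$$

We also use monotonicity [R, Section 2.2]. If $\xi\le\eta$ in the order $0<\mathfrak s<1<2<\cdots$, then every legal toppling sequence for $\xi$ is legal for $\eta$. So at least as many particles leave $V$ from $\eta$ as from $\xi$. In particular, $f$ is non-increasing.

*Step 1: $1+\mathbb EH\le1/f(n)$.* The variable $H$ counts the particles that leave $V$. Stabilize $\mathbf 1_V$, always toppling a doubly occupied site if there is one. Then at every moment at most one site holds two particles, and none holds more. Just after each exit, the configuration is therefore at most $\mathbf 1_V$. By monotonicity, the conditional probability of a further exit is at most $1-f(n)$. Thus $\mathbb P(H\ge a)\le(1-f(n))^a$, and summing over $a\ge0$ proves the claim.

*Step 2: a lower bound on $f(n)$.* The only loss in (1) comes from excursions that leave $V$ on the left. These have probability $1/(2k)$ and have $J=0$. So (1) becomes an equality when $f(k)/(2k)$ is subtracted from its right side. Rearranging,

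$$
2\lambda\big(f(k-1)-f(k)\big)=\frac{f(k)}k+\sum_{j=1}^{n+1-k}\frac{f(k+j-1)-f(k+j)}j .
$$

For $1\le k\le n$ we have $f(k)\ge p^k>0$, so we may set $b_k=f(k-1)/f(k)-1\ge0$. Dividing by $f(k)$ and using that $f$ is non-increasing,

$$
2\lambda b_k\le\frac1k+\frac1{n+1-k}+\sum_{j=1}^{n-k}\frac{b_{k+j}}j .
$$

Let $b=\sum_{k=1}^n b_k$ and $h=\sum_{j=1}^n1/j$. Summing over $k$ gives $2\lambda b\le2h+hb$.

Now take $n=\lfloor e^{2\lambda-2\sqrt\lambda-1}\rfloor$. Then $h\le1+\log n\le2\lambda-2\sqrt\lambda$, so $b\le 2h/(2\lambda-h)\le2\sqrt\lambda-2$. Hence

$$
\frac1{f(n)}=\prod_{k=1}^n(1+b_k)\le e^{2\sqrt\lambda-2}.
$$

Combining this with Step 1 and (5) gives $1-\zeta_c\le e^{-2\lambda+4\sqrt\lambda-1}$. ∎
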